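# Freezing and metastability for moderately interacting diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian particles on the $d$-dimensional torus which repel each other through a smooth radial potential of range $\varepsilon\to0$, in the moderate regime $K=N\varepsilon^d\to\infty$. Oelschläger's law of large numbers derives the viscous porous medium equation from such systems when the potential is positive definite. We remove this assumption and find that the limit depends on how $K$ compares with $\log N$. If $K\ll\log N$, then for all bounded initial densities the limit is a nonlinear diffusion driven by the Gates–Penrose pressure. If $K\gg\log N$, then Oelschläger's equation holds for all smooth initial densities below the threshold of linear instability. For $d\geq2$ and every such potential that is not positive definite, the two equations differ on an interval of densities below this threshold.

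## 1. Introduction

This paper concerns the macroscopic behaviour of the particle system
$$
dX^i_t=-\frac1N\sum_{j=1}^N\nabla V_\varepsilon(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad V_\varepsilon=\varepsilon^{-d}V(\cdot/\varepsilon),\tag{1.1}
$$
on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge1$, where the $B^i$ are independent Brownian motions. We assume throughout:

**(V)** $V\in C^\infty(\mathbb R^d)$ is radial, nonincreasing in $|x|$, supported in the unit ball, and $a:=\int V>0$.

The number $K:=N\varepsilon^d$ measures how many particles interact with a given one. The interaction is called *moderate* if $\varepsilon\to0$ and $K\to\infty$. For convenience we take $L:=1/\varepsilon$ to be an integer. Since $V_\varepsilon\to a\delta_0$, one expects the empirical measure $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$ to converge to the solution of
$$
\partial_t\rho=\Delta P_0(\rho),\qquad P_0(m):=m+\tfrac a2m^2 .\tag{1.2}
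$$

Oelschläger [Oel85] proved this when $V$ is a convolution square and $\varepsilon$ is a suitable power of $N$. Related particle approximations appear in [Phi07, FP08], and the full moderate range is the subject of the recent preprint [PME26]. For the corresponding nonlocal-to-local limit we refer to [LM01, BE22, DHPP23]. To our knowledge, the results for general data rely on the condition $\hat V\ge0$, or on a convexity assumption that plays the same role; see the discussion in [DHPP23]. Without it there are perturbative results, such as [CDJ19]. The condition fails for smoothed penetrable spheres and for every $V$ with $\Delta V(0)=0$. This leaves the question of whether (1.2) holds for a general repulsive potential and, if not, what replaces it.

Equilibrium theory suggests that the difficulty is real. When $\hat V$ changes sign, the uniform state ceases to minimise the mean-field free energy at a *freezing density* $\rho_c$ [KM41, GP69, GP70]. This can happen strictly before the density $\rho_\sharp$ at which it becomes linearly unstable [CP10].

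Two other lines of work are close to ours. For fixed $K$, Varadhan [Var91] derived a nonlinear diffusion with the thermodynamic pressure when $d=1$. Uchiyama [Uch00] extended this to higher dimensions under an a priori integrability hypothesis. For conservative lattice models, finite range interactions lead to the equilibrium equation of state, even across phase transitions [Rez90], while long range Kac interactions lead to the metastable one [LOP91, Gia91, Yau94]. Yau's theorem is the closest precursor of Theorem 4.4 below.

Our aim is to show that both behaviours occur for (1.1) inside the moderate regime, and to locate the scale that separates them. Heuristically, rearranging the particles within one interaction range costs a free energy of order $K$, while the number of available attempts is a power of $N$. The results are as follows.

1. The Gates–Penrose pressure $P$ is described in Section 3. It equals $P_0$ on $[0,\rho_c]$ and is strictly smaller beyond $\rho_c$.
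2. If $K/\log N\to0$, the limit of (1.1) is $\partial_t\rho=\Delta P(\rho)$, in every dimension and for all bounded initial densities (Theorem 4.3).
3. If $K/\log N\to\infty$, the limit is (1.2) for all smooth initial densities below $\rho_\sharp$ (Theorem 4.4).
4. The same initial data can therefore have two different hydrodynamic limits (Corollary 4.5).

We do not treat $K\asymp\log N$, nor densities reaching $\rho_\sharp$ when $K\gg\log N$. The proofs of the two theorems, in Sections 5 and 6, are independent of each other.

## 2. Preliminaries and notation

We write $\hat V(k)=\int Ve^{-ik\cdot x}dx$. The ball of radius $r$ about $y$ is $B_r(y)$, the centred cube of side $R$ is $Q_R$, and $\operatorname{avg}$ denotes a mean value. The divergence of a matrix field is taken row by row. Constants $c,C>0$ may depend on $d$, $V$, the initial density and the time horizon $T$, but never on $N$.

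The proofs use the microscopic variables $x_i(t)=LX^i_{\varepsilon^2t}$ on $\Lambda=\mathbb R^d/L\mathbb Z^d$. With rescaled Brownian motions,
$$
dx_i=-\nabla_iH\,dt+\sqrt2\,dB^i,\qquad H:=\frac1{2K}\sum_{i,j}V(x_i-x_j),\qquad \nu:=\frac1K\sum_i\delta_{x_i}.
$$
Thus $\langle\mu^N,\varphi\rangle=\varepsilon^d\langle\nu,\varphi(\varepsilon\,\cdot)\rangle$ and $H=\frac K2\langle\nu,V*\nu\rangle$.

For a small ball $B$ we have $V\ge c\,1_B*1_B$. Hence, for fixed $r$ and any nonnegative measure $\nu$,
$$
\nu\otimes\nu\{|x-x'|\le r\}+\int\nu(B_r(x))^2dx\le C_r\langle\nu,V*\nu\rangle .\tag{2.1}
$$

The matrix $\Psi(z):=-z\otimes\nabla V(z)$ is symmetric and positive semidefinite. So is the *stress*
$$
\sigma:=\nu\,\mathrm{Id}+\frac1{2K^2}\sum_{i,j}\Psi(x_i-x_j)\int_0^1\delta_{x_j+\theta(x_i-x_j)}\,d\theta .
$$
By (2.1), its total mass is at most $CL^d(1+H/N)$. Symmetrising in $i,j$ gives, for smooth vector fields $\xi$,
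$$
K\langle\sigma,\nabla\xi\rangle=\sum_i\big(\operatorname{div}\xi(x_i)-\xi(x_i)\cdot\nabla_iH\big).\tag{2.2}
$$

## 3. The free energy and its phase transition

For compactly supported $u\ge0$ on $\mathbb R^d$, set
$$
\mathcal F(u):=\int\Big(u\log u+\frac12u\,V*u\Big),\qquad
\mathcal T(u):=\Big(\int u\Big)\mathrm{Id}+\frac12\iint\Psi(x-x')u(x)u(x').
$$
The second expression also makes sense for measures. Following Gates and Penrose [GP69], define
$$
f(m):=\inf\Big\{\operatorname{avg}\big(u\log u+\tfrac12u\,V*u\big):\ u\ge0\text{ periodic under some lattice},\ \operatorname{avg}u=m\Big\}.
$$
Jensen's inequality and the competitor $u\equiv m$ give
$$
m\log m+cm^2\le f(m)\le f_0(m):=m\log m+\tfrac a2m^2 .\tag{3.1}
$$
The *pressure* is $P(m):=mf'(m)-f(m)$, with $P(0):=0$. The next lemma shows that it is well defined. It also shows that almost minimisers have isotropic stress, whatever their structure. This is a mean-field counterpart of the virial theorem in [Uch00].

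**Lemma 3.1 (Virial identity).** *The function $f$ is convex and continuous on $[0,\infty)$, and $C^1$ on $(0,\infty)$. Let $R_n\to\infty$ and $m_n\to m$.*

*(a) There exist $v_n\geq0$ of mass $m_nR_n^d$, supported in $Q_{R_n-2}$, with $\limsup R_n^{-d}\mathcal F(v_n)\le f(m)$.*

*(b) If $u_n\ge 0$ has mass $m_nR_n^d$, is supported in $Q_{R_n}$, and $\limsup R_n^{-d}\mathcal F(u_n)\le f(m)$, then $R_n^{-d}\mathcal T(u_n)\to P(m)\mathrm{Id}$.*

*Proof.* For (a) with $m>0$, restrict an almost optimal periodic function to $Q_{R_n-2}$ and correct its mass by a factor tending to one. Restriction only lowers the interaction, because $V\ge0$. A diagonal argument concludes. For $m=0$, use constants.

For convexity, perform the same construction with two densities in two slabs of a large cube. Separate them from each other and from the boundary by corridors of width one, and periodise. Continuity follows from convexity and (3.1).

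In (b), the bound $u\log u\ge-1$ gives $\langle u_n,V*u_n\rangle\le CR_n^d$. By (2.1) we may assume that $R_n^{-d}\mathcal T(u_n)$ converges to a symmetric matrix $\mathcal T_\infty$. Let $\Phi=\mathrm{Id}+sA$, with $A$ symmetric, $|A|\le1$ and $|s|\le\frac12$, and put $v=\det\Phi$. By (2.1), the push-forward of $u_n$ satisfies
$$
\mathcal F(\Phi_\#u_n)=\mathcal F(u_n)-sA:\mathcal T(u_n)+O(s^2R_n^d).
$$
Its translates by the lattice $(R_n+2)\Phi\mathbb Z^d$ do not interact. Using their sum in the definition of $f$ and letting $n\to\infty$, we obtain
$$
vf(m/v)\le f(m)-sA:\mathcal T_\infty+Cs^2 .
$$
If $m>0$ and $\lambda\in\partial f(m)$, the left side is at least $f(m)-(v-1)(m\lambda-f(m))$. Since $v=1+s\operatorname{tr}A+O(s^2)$ and $s$ may have either sign, $\mathcal T_\infty=(m\lambda-f(m))\mathrm{Id}$. Admissible sequences exist by (a), so $\lambda$ is unique and $f$ is $C^1$. If $m=0$, the same inequality gives $\mathcal T_\infty=0$. ∎

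Define
$$
\rho_c:=\sup\{m:f(m)=f_0(m)\},\qquad\rho_\sharp:=\sup\{m\ge0:1+m\hat V>0\text{ on }\mathbb R^d\}.
$$
Part (c) below uses the competitor built from three resonant Fourier modes, as in [CP10] and, for nonlinear diffusion, [CG21].

**Proposition 3.2.**

*(a) $P$ is continuous and nondecreasing, and $c(m+m^2)\le P(m)\le C(m+m^2)$.*

*(b) $\rho_c>0$, $P=P_0$ on $[0,\rho_c]$, and $P_0-P$ is strictly increasing on $[\rho_c,\infty)$.*

*(c) If $\hat V\ge0$, then $\rho_c=\rho_\sharp=\infty$. Otherwise $\rho_c\le\rho_\sharp<\infty$, and $\rho_c<\rho_\sharp$ when $d\ge2$.*

*Proof.* (a) Convexity gives monotonicity and $0\le P(m)\le f(2m)-2f(m)\le C(m+m^2)$. In particular $P$ is continuous at zero. Since $(f/m)'=P/m^2$, for $\theta\in(0,1)$ we have
$$
\frac{P(m)}{\theta m}\ge\frac{f(m)}m-\frac{f(\theta m)}{\theta m}\ge\log\frac1\theta+\Big(c-\frac{a\theta}2\Big)m .
$$
A small $\theta$ gives the lower bound.

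(b) Writing $u=m(1+h)$ with $\operatorname{avg}h=0$, we find
$$
\gamma(m):=\frac{f(m)-f_0(m)}m=\inf_h\operatorname{avg}\Big[(1+h)\log(1+h)-h+\frac m2h\,V*h\Big].
$$
Thus $\gamma$ is concave and nonpositive. Split $h=h_1+h_2$ with $h_1=\min(h,1)$. The entropic part is at least $c\operatorname{avg}(h_1^2+h_2)$. Since $V\ge0$, $h_1\ge-1$ and $h_2\ge0$, we also have $\operatorname{avg}(hV*h)\ge-a\operatorname{avg}(h_1^2+2h_2)$. Hence $\gamma=0$ near zero.

By concavity, $\gamma=0$ up to $\rho_c$, and $\gamma'$ is negative and nonincreasing afterwards. The claim follows from $P-P_0=m^2\gamma'$.

(c) If $\hat V\ge0$, then $\gamma\equiv0$. Otherwise let $k_1$ minimise $\hat V$. The choice $h=s\cos(k_1\cdot x)$ with small $s$ gives $\gamma(m)<0$ for $m>\rho_\sharp$.

If $d\ge2$, choose $k_2,k_3$ of length $|k_1|$ with $k_1+k_2+k_3=0$, and take $h=s\sum_j\cos(k_j\cdot x)$. At $m=\rho_\sharp$ the quadratic terms cancel. Since $\operatorname{avg}h^3=3s^3/2$, the average defining $\gamma$ equals $-s^3/4+O(s^4)$. Thus $\gamma(\rho_\sharp)<0$. ∎

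## 4. Hydrodynamic limits

From now on the initial positions are independent, with a common bounded probability density $\rho_0$.

**Definition 4.1.** A weak solution of
$$
\partial_t\rho=\Delta P(\rho),\qquad\rho(0)=\rho_0,\tag{4.1}
$$
is a weakly continuous curve of probability measures, with density in $L^2((0,T)\times\mathbb T^d)$, such that $\langle\rho_t-\rho_0,\varphi\rangle=\int_0^t\int P(\rho)\Delta\varphi$ for all $t\le T$ and all smooth $\varphi$.

**Lemma 4.2.** *There is at most one weak solution.*

*Proof.* Write $h^\delta=e^{\delta\Delta}h$. Differentiating $\|\rho^\delta-1\|^2_{\dot H^{-1}}$ in time gives
$$
\iint\rho^\delta P(\rho)^\delta\le C\|\rho_0\|_{L^2}^2+\iint P(\rho).
$$
By Fatou's lemma and Proposition 3.2(a), $\rho\in L^3$ and $P(\rho)\in L^{3/2}$. For two solutions we may therefore let $\delta\to0$ in
$$
\tfrac12\|(\rho_t-\tilde\rho_t)^\delta\|^2_{\dot H^{-1}}=-\int_0^t\!\!\int(\rho-\tilde\rho)^\delta\,(P(\rho)-P(\tilde\rho))^\delta .
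$$
The limit of the right side is nonpositive. ∎

**Theorem 4.3 (Equilibrium regime).** *Assume (V), $K\to\infty$ and $K/\log N\to0$. Then, for every $T>0$, equation (4.1) has a weak solution, and $\mu^N$ converges to it in probability in $C([0,T];\mathcal P(\mathbb T^d))$.*

For the second theorem, fix an even function $0\le\chi\in C_c^\infty(B_1)$ with $\int\chi=1$. Put $\chi^r=r^{-d}\chi(\cdot/r)$ and $\chi^r_y=\chi^r(\cdot-y)$. If $\rho_0$ is smooth, the uniformly parabolic equation (1.2) has a global smooth solution with $0\le\rho\le\max\rho_0$ [LSU68].

**Theorem 4.4 (Metastable regime).** *Assume (V), $\varepsilon\to0$ and $K/\log N\to\infty$. Let $\rho_0$ be smooth with $\max\rho_0<\rho_\sharp$, and let $\rho$ solve (1.2). Then, for every $T>0$,*
$$
\sup_{t\le T}\|\chi^\varepsilon*\mu^N_t-\rho_t\|_{L^\infty(\mathbb T^d)}\to0\quad\text{in probability.}
$$

**Corollary 4.5.** *Let $\rho_0$ be smooth and nonconstant. In the regime of Theorem 4.3, $\mu^N$ converges to the solution of (1.2) if and only if $\max\rho_0\le\rho_c$. In particular, if $\rho_c<\max\rho_0<\rho_\sharp$, the limits in Theorems 4.3 and 4.4 differ on every interval $[0,T]$.*

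*Proof.* If $\max\rho_0\le\rho_c$, the solution of (1.2) solves (4.1) by the maximum principle. Conversely, suppose that it solves (4.1). Then $\Delta[(P_0-P)(\rho)]=0$, so $(P_0-P)(\rho_0)$ is constant by continuity. By Proposition 3.2(b), this forces $\max\rho_0\le\rho_c$. ∎

**Remark 4.6.** Replacing $V$ by $\beta V$ divides $\rho_c$ and $\rho_\sharp$ by $\beta$. So let $d\ge2$, let $V$ be any potential satisfying (V) that is not positive definite, and normalise its strength so that $\rho_\sharp>1$. Then Proposition 3.2(c) provides probability densities with $\rho_c<\max\rho_0<\rho_\sharp$.

## 5. Proof of Theorem 4.3

We follow the entropy method of [GPV88, Var91]. The main obstacle is that the stress is of the same order as the energy, so entropy bounds do not prevent it from concentrating. We show that force balance rules out concentration of nondegenerate stress, and that mechanical stability rules out concentration of degenerate stress.

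### 5.1. A priori estimates

Let $F_t$ be the density of the configuration with respect to normalised Lebesgue measure. Let $g_t=Z_Ne^HF_t$ be its density with respect to the invariant measure $Z_N^{-1}e^{-H}$. Jensen's inequality gives $e^{-CN}\le Z_N\le1$.

At time zero, expanding the square gives $\mathbb EH^2\le CN^2$, and so $\mathbb E(\log_+g_0)^2\le CN^2$. This second bound persists in time, because $x(\log_+x)^2$ is convex. Moreover $H\le\log_+g_t+\log_-F_t+CN$ and $x(\log_-x)^2$ is bounded. Therefore $\mathbb EH^2\le CN^2$ at all times.

Let $g$ be the average of $g_t$ over $t\in[1,TL^2]$. It is smooth and positive. Until the end of Section 5.3, $\mathbb E$ refers to this averaged law, and $b_i:=\nabla_i\log g$. The entropy dissipation identity and convexity of the Fisher information give
$$
\mathbb EH^2\le CN^2,\qquad\mathbb E\sum_i|b_i|^2\le C\varepsilon^2N .\tag{5.1}
$$
For smooth functions $\psi$ of the configuration, integration by parts gives
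$$
\mathbb E[\nabla_i\psi-\psi\nabla_iH]=-\mathbb E[\psi\,b_i].\tag{5.2}
$$

We evaluate random fields at an independent uniform point $y\in\Lambda$, and write $\mathbf P,\mathbf E$ for the joint law. A sequence $U_N$ is *uniformly integrable* if
$$
\lim_{M\to\infty}\limsup_N\mathbf E(|U_N|-M)_+=0 .
$$
Convolution with a probability kernel does not increase these expectations.

Let $\omega$ be the periodisation of $ce^{-\sqrt{1+|x|^2}}$, normalised to have integral one. Then $|\nabla\omega|\le\omega$. Put $S:=\omega*\sigma$. In Sections 5.1–5.3, $h_s:=e^{sL^2\Delta}h$ denotes macroscopic smoothing, with $0<s\le1$.

**Lemma 5.1 (Force balance).** *There is a smooth matrix field $\Xi^s$ such that*
$$
\operatorname{div}(S-S_s-\Xi^s)=0,\qquad\mathbf E|\Xi^s|\le C(K^{-1/2}+s^{1/2}).
$$

*Proof.* Fix $t\le L^2$ and a unit vector $e$. Let $\xi=e\,(e^{t\Delta}\omega)(\cdot-y)$ and $\xi_i=\xi(x_i)$. Put
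$$
D=\sum_i\xi_i\cdot\nabla_i,\qquad Z=K\langle\sigma,\nabla\xi\rangle=-Ke\cdot\operatorname{div}e^{t\Delta}S(y).
$$
By (2.2) and (5.2), $\mathbb E[Z\psi+D\psi]=-\mathbb E[\psi\sum_i\xi_i\cdot b_i]$. Taking $\psi=Z/\sqrt{Z^2+\lambda^2}$ with $\lambda>0$ yields
$$
\mathbf E|Z|\le\lambda+\lambda^{-1}\mathbf E|DZ|+L^{-d}\,\mathbb E\sum_i|b_i| .
$$
The last term is at most $CK\varepsilon$ by (5.1). With $\tilde\xi=(\xi\cdot\nabla)\xi$, we have
$$
|DZ|\le\sum_i|\xi_i||\nabla\operatorname{div}\xi(x_i)|+\frac CK\sum_{|x_i-x_j|\le1}\big(|\xi_i-\xi_j|^2+|\tilde\xi(x_i)-\tilde\xi(x_j)|\big).
$$
Average over $y$, and use (2.1) and $\|\nabla^ne^{t\Delta}\omega\|_{L^2(\Lambda)}\le C(1+t)^{-d/4-n/2}$. This gives $\mathbf E|DZ|\le CK(1+t)^{-d/2-1}$. Optimising in $\lambda$,
$$
\mathbf E|\operatorname{div}e^{t\Delta}S|\le CK^{-1/2}(1+t)^{-d/4-1/2}+C\varepsilon .
$$
Now set $\Xi^s=-\int_0^{sL^2}\nabla\operatorname{div}e^{t\Delta}S\,dt$, whose divergence is that of $S-S_s$. The required bound follows from $\|\nabla e^{t\Delta/2}\|_{L^1\to L^1}\le Ct^{-1/2}$. ∎

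Next, write $\omega_i=\omega(x_i-y)$, fix $\phi\in C_c^\infty$ with $\phi\ge1_{B_2}$, and define
$$
W_e:=-\frac1K\sum_i\omega_i\,(e\cdot\nabla_i)^2H,\qquad q:=1+\omega*(\phi*\nu)^2 .
$$
By (2.1), $\mathbf Eq\le C$. For $x\in B_1(x_i)$ we have $\phi*\nu(x)\ge\nu(B_1(x_i))$ and $\omega(x-y)\asymp\omega_i$. Consequently
$$
\omega_i\,\nu(B_1(x_i))^2+\frac1K\sum_j\omega_j\,\nu(B_1(x_j))+(\omega*\nu)^2\le Cq .
$$
Together with the Cauchy–Schwarz inequality, this gives, for unit vectors $e$,
$$
|S|+|W_e|\le Cq,\qquad|\nabla_iW_e|+|\nabla_iq|\le CK^{-1}\sqrt{\omega_i\,q}.\tag{5.3}
$$

**Lemma 5.2 (Mechanical stability).** *For every unit vector $e$, $(W_e)_+$ is uniformly integrable.*

*Proof.* Let $\partial=e\cdot\nabla_i$. Apply (5.2) with $\psi=\theta^2\partial H$ and complete the square:
$$
-\mathbb E[\theta^2\partial^2H]=\mathbb E\big[-\theta^2(\partial H)^2+\theta\,\partial H\,(2\partial\theta+\theta\,e\cdot b_i)\big]\le2\,\mathbb E(\partial\theta)^2+\tfrac12\mathbb E[\theta^2|b_i|^2].
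$$
Given $\eta\in(0,1)$, let $\kappa:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,0]$ and one on $[\eta,\infty)$. Take $\theta=\sqrt{\omega_i}\,\vartheta$, where $\vartheta=\kappa((W_e-M)/q)$.

By (5.3), $|\nabla_i\vartheta|\le C_\eta K^{-1}q^{-1/2}$, and $q\ge cM$ wherever $\vartheta\ne0$. Sum over $i$, divide by $K$ and average over $y$ to obtain
$$
\mathbf E[\vartheta^2W_e]\le C\,\mathbf E[\vartheta^2\sqrt q]+C_\eta K^{-2}+C\varepsilon^2\le CM^{-1/2}+o(1).
$$
Finally, $(W_e-M)_+\le\eta q+\vartheta^2W_e$, and $\eta$ is arbitrary. ∎

### 5.2. Uniform integrability of the stress

**Proposition 5.3.** *$S$ is uniformly integrable.*

*Proof.* We first treat the smallest eigenvalue $\lambda_{\min}(S)$. Rescale $\Lambda$ to the unit torus and apply Lemma A.1 with $\Xi=\Xi^s$, $\beta=\operatorname{div}S_s$ and $\gamma=s^{1/4}$. Here $\|\beta\|_\infty\le C_s\operatorname{avg}\operatorname{tr}S$.

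For fixed $s$, the last term in (A.1) tends to zero in probability as $M\to\infty$, uniformly in $N$. The left side is at most $\operatorname{avg}\operatorname{tr}S$, which is bounded in $L^2$ by (5.1). Therefore
$$
\limsup_{M\to\infty}\limsup_N\mathbf E\big[\lambda_{\min}(S)1_{\{\operatorname{tr}S>M\}}\big]\le Cs^{1/4}.
$$
Letting $s\to0$ shows that $\lambda_{\min}(S)$ is uniformly integrable.

Now view $V$ as a function of $r=|z|\in[0,1]$. The continuous function $V''-V'/r$ vanishes wherever $rV'$ does. At $r=0$ this follows from smoothness, and elsewhere from $V'\le0$. By compactness, for each $\eta>0$,
$$
V''-V'/r\le\eta+C_\eta(-rV').
$$
Since $\partial_e^2V=V'/r+(V''-V'/r)(e\cdot z/r)^2$, it follows that on the unit ball
$$
\operatorname{tr}\Psi\le-V'/r\le-\partial_e^2V+\eta+C_\eta\,e\cdot\Psi e .
$$
Evaluate at $x_i-x_j$, multiply by $K^{-2}\omega_i$ and sum over $i\ne j$. Using also $\omega*\nu\le e\cdot Se$, we get
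$$
\operatorname{tr}S\le C(W_e)_++C\eta q+C_\eta\,e\cdot Se\qquad\text{for all unit }e .
$$
Choose $e$ to minimise $e\cdot Se$. As $W_e$ is a quadratic form in $e$ bounded by $Cq$, we may replace $(W_e)_+$ by its sum over a fixed $\eta$-net, at the cost of another $C\eta q$. By Lemma 5.2, $\operatorname{tr}S$ is then bounded by a uniformly integrable sequence plus $C\eta q$, for every $\eta$. ∎

### 5.3. Identification of the pressure

Let $\nu^y$ be the restriction of $\nu$ to $y+Q_R$, and let $u(y)=R^{-d}\nu(y+Q_R)$. The next lemma is the only place where $K=o(\log N)$ is used.

**Lemma 5.4 (Local equilibrium).** *For every $\kappa>0$,*
$$
\lim_{R\to\infty}\limsup_N\mathbf P\big(|R^{-d}\mathcal T(\nu^y)-P(u)\mathrm{Id}|>\kappa\big)=0 .
$$

*Proof.* Outside an event of probability $C/M$ we have $\nu(y+Q_{R+2})\le MR^d$, and we assume this from now on. Condition on $y$, on the set $J$ of indices of the particles in $y+Q_R$, and on the positions of all other particles. The conditional law has a density $\tilde g\propto g$ with respect to the probability measure $\pi\propto e^{-H}$ on $(y+Q_R)^J$.

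The oscillation of $H$ in these variables is at most $C_{M,R}K$. The uniform measure on a cube of side $R$ has Poincaré constant at most $R^2$ in every dimension. By bounded perturbation [HS87], $\pi$ has Poincaré constant at most $R^2e^{C_{M,R}K}$. Thus
$$
\|\tilde g-1\|_{L^1(\pi)}^2\le4\operatorname{Var}_\pi\sqrt{\tilde g}\le R^2e^{C_{M,R}K}\int\sum_{i\in J}|b_i|^2\,\tilde g\,d\pi .
$$
By (5.1), the last integral has mean at most $CR^dK\varepsilon^2$. Since $N=KL^d$, our assumption gives $K=o(\log L)$. The right side therefore tends to zero in mean, and it suffices to prove the claim under $\pi$, uniformly in the conditioning.

Under $\pi$, the particles are independent uniform points tilted by
$$
\exp\big(-K[\tfrac12\langle\nu^y,V*\nu^y\rangle+\langle\nu^y,U\rangle]\big),\qquad U=V*(\nu-\nu^y).
$$
Translate $y$ to the origin. The potential $U$ is nonnegative, vanishes on $Q_{R-2}$, and has bounded Lipschitz norm on $Q_R$. Along a subsequence of any sequence of conditionings, $U$ converges uniformly and $u\to m\in[0,M]$.

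The case $m=0$ is immediate. For $m>0$, Sanov's theorem and Varadhan's lemma show that $\nu^y$ approaches, weakly in probability, the set of minimisers of $\mathcal F(v)+\int Uv$ among densities of mass $mR^d$ on $Q_R$.

Each minimiser satisfies $\mathcal F(v)\le\mathcal F(v')$ for all $v'$ of the same mass supported in $Q_{R-2}$. By Lemma 3.1, for $R$ large in terms of $M$ and $\kappa$ only, all such $v$ satisfy $|R^{-d}\mathcal T(v)-P(m)\mathrm{Id}|\le\kappa/2$. We conclude by the continuity of $\mathcal T$ and $P$, and then let $M\to\infty$. ∎

**Proposition 5.5.**
$$
\lim_{M\to\infty}\limsup_{s\to0}\limsup_N\mathbf E\big|\sigma_s-P(\nu_s\wedge M)\mathrm{Id}\big|=0 .
$$

*Proof.* Choose $R=R_N\to\infty$ so slowly that $\varepsilon R\to0$ and the difference in Lemma 5.4 tends to zero in probability. Denote averaging over $y+Q_R$ by a bar.

The weights with which a particle or an interacting pair enters $\bar S(y)$ and $R^{-d}\mathcal T(\nu^y)$ differ by $O(1/R)$ in $L^1(dy)$. Hence $\mathbf E|\bar S-R^{-d}\mathcal T(\nu^y)|\le C/R$. Write $\bar S=p\,\mathrm{Id}+G$ with $G$ traceless. By Proposition 5.3, $p$ is uniformly integrable, and
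$$
p-P(u)\to0\ \text{ in probability},\qquad\mathbf E|G|\to0 .
$$

In the rest of the proof, limits are taken as $N\to\infty$ and then $s\to0$. Lemma 5.1 gives
$$
p-p_s=\Delta^{-1}\operatorname{div}\operatorname{div}\big(\bar\Xi^s-G+G_s\big).
$$
By the Calderón–Zygmund weak $(1,1)$ inequality, $p-p_s\to0$ in probability. By uniform integrability, this also holds in $L^1$.

Let $y'$ be sampled from the heat kernel at time $sL^2$ centred at $y$. For every $s'\in(0,1]$,
$$
\mathbf E|p(y')-p(y)|\le2\,\mathbf E|p-p_{s'}|+C\sqrt{s/s'} .
$$
It follows that $P(u(y'))-p_s(y)\to0$ in probability.

Fix $\kappa>0$. By Proposition 3.2(a), the set $I(y)=\{m\ge0:|P(m)-p_s(y)|\le\kappa\}$ is a nonempty compact interval. The variable $\operatorname{dist}(u(y'),I(y))$ vanishes with probability tending to one. It is at most $u(y')+Cp_s(y)^{1/2}$, which is bounded in $L^2$ by (2.1). So it tends to zero in $L^1$.

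The distance to an interval is convex, so Jensen's inequality gives $\mathbf E\operatorname{dist}(u_s(y),I(y))\to0$. Since $P$ is continuous and $\kappa$ is arbitrary, $P(u_s)-p_s\to0$ in probability. For fixed $s$, we also have $\mathbf E|u_s-\nu_s|+\mathbf E|p_s\mathrm{Id}-\sigma_s|\to0$ as $N\to\infty$, because $\varepsilon R\to0$. Thus $\sigma_s-P(\nu_s)\mathrm{Id}\to0$ in probability.

Finally, in operator norm,
$$
\|\sigma_s-P(\nu_s\wedge M)\mathrm{Id}\|\le\|\sigma_s-P(\nu_s)\mathrm{Id}\|\wedge P(M)+3\|\sigma_s\|1_{\{\|\sigma_s\|>P(M)/2\}} .
$$
Uniform integrability controls the last term, uniformly in $s$. ∎

### 5.4. Passage to the limit

Let $\varphi\in C^\infty(\mathbb T^d)$. By Itô's formula and (2.2),
$$
\langle\mu^N_t-\mu^N_0,\varphi\rangle-\int_0^t\varepsilon^d\big\langle\sigma(L^2t'),(\nabla^2\varphi)(\varepsilon\,\cdot)\big\rangle\,dt'
$$
is a martingale with quadratic variation $O(1/N)$. The integrand is bounded by $C_\varphi(1+H/N)$, hence bounded in $L^2$. This gives tightness in $C([0,T];\mathcal P(\mathbb T^d))$.

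Let $\rho$ be a limit in law. The bound $\mathbf Eu_s^2\le C$ and Fatou's lemma show that $\rho\in L^2((0,T)\times\mathbb T^d)$ almost surely. Replacing $\sigma$ by $\sigma_s$ above costs $O(s)$ in mean. Proposition 5.5 therefore gives
$$
\lim_{M\to\infty}\limsup_{s\to0}\mathbb E\Big|\langle\rho_t-\rho_0,\varphi\rangle-\int_0^t\!\!\int P\big((e^{s\Delta}\rho)\wedge M\big)\Delta\varphi\Big|=0 .
$$
Since $P(\rho)$ is integrable, $\rho$ is almost surely a weak solution of (4.1). By Lemma 4.2 it is deterministic, and the whole sequence converges in probability. ∎

## 6. Proof of Theorem 4.4

Here the uniform state need not minimise the free energy, so we must exclude nucleation at every point and time. We use a Campanato iteration from the macroscopic scale down to the interaction range, in the spirit of [AL87]. At each scale we linearise about the local mean density. As a result, the drift of this mean is quadratic in the fluctuations, and the $O(\log N)$ scales contribute only $O(K^{-1}\log N)$ in total.

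### 6.1. A priori estimates

Subscripts on $\nu$ now denote microscopic time. Put $\varrho(t,y)=\rho(\varepsilon^2t,\varepsilon y)$ and $\varrho_0=\varrho(0,\cdot)$. For $t<0$, set $\nu_t=\varrho(t,\cdot)=\varrho_0$. We use the parabolic distance $|t-t'|^{1/2}+|y-y'|$, for which $\varrho$ is $C\varepsilon$-Lipschitz, and the cylinders
$$
D_r(z)=[t-r^2,t]\times B_r(y),\qquad z=(t,y),
$$
with balls taken in $\Lambda$.

Let $\ell=2d+2$, and define the local norm $[h](y):=\|\chi^1_yh\|_{H^{-\ell}}$. Then $\int_\Lambda[h]^2\asymp\|h\|^2_{H^{-\ell}(\Lambda)}$, uniformly in $L$. For small $\eta>0$, let
$$
\tau:=TL^2\wedge\inf\Big\{t\ge0:\ \sup_y\,[\nu_t-\varrho(t,y)](y)\ge\eta\Big\},
$$
where $\varrho(t,y)$ is treated as a constant inside the bracket. Before $\tau$, the mass of $\nu_t$ in unit balls is bounded. Constants $C$ below do not depend on $\eta$. It suffices to show that $\tau=TL^2$ with probability tending to one, for every small $\eta$.

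*The linear part.* Fix a compact interval $\mathcal I$, containing $[0,\max\rho_0]$ in its interior, on which $1+m\hat V\ge c$. For $m\in\mathcal I$, let $\Gamma^m_t$ be the kernel on $\Lambda$ with symbol $\exp(-t|k|^2(1+m\hat V(k)))$.

For $t\ge1$, this symbol is bounded in the Schwartz class as a function of $\sqrt t\,k$. For $t\le1$, it differs from the heat symbol by a Schwartz function that is smooth in $t$ and vanishes at $t=0$. Hence, for $t\le TL^2$, $n\ge1$ and $j\in\{0,1\}$,
$$
|\partial_t^j\nabla^n\Gamma^m_t(x)|\le C_n(\sqrt t+|x|)^{-d-n-2j},\qquad\int|\Gamma_t^m|\Big(1+\frac{|x|}{\sqrt t}\Big)dx\le C .\tag{6.1}
$$
In particular $\Gamma^m_t*\varrho_0$, extended by $\varrho_0$ for $t<0$, is $C\varepsilon$-Lipschitz.

*The quadratic part.* Define
$$
\langle\mathcal B(h,h'),\varphi\rangle:=-\frac12\iint\nabla V(x-x')\cdot\big(\nabla\varphi(x)-\nabla\varphi(x')\big)h(x)h'(x').
$$
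Then $\mathcal B(h,h)=\operatorname{div}(h\nabla V*h)=\int\mathcal B(\chi^1_yh,h)\,dy$, and
$$
|\langle\mathcal B(\chi^1_yh,h),\varphi\rangle|\le C\,n_h(y)\,\|\nabla^2\varphi\|_{H^{\ell-1}(B_5(y))},\qquad n_h(y):=[h](y)\int_{B_3(y)}[h].\tag{6.2}
$$
To see this, write the second argument as $\int\chi^1_{y'}h\,dy'$, where only $|y-y'|\le3$ contributes. Subtract from $\nabla\varphi$ its mean over $B_5(y)$. Then use $\|\nabla V*(\chi^1_{y'}h)\|_{C^\ell}\le C[h](y')$, the same bound at $y$, and Poincaré's inequality.

*Duhamel's formula.* Let $\langle M_t,\varphi\rangle=\sqrt2K^{-1}\sum_i\int_0^t\nabla\varphi(x_i)\cdot dB^i$. For every $m\in\mathcal I$ and $t\le\tau$,
$$
\nu_t=\Gamma^m_t*\varrho_0+\zeta^m_t+w^m_t,\tag{6.3}
$$
where
$$
\zeta^m_t:=\Gamma^m_t*(\nu_0-\varrho_0)+\int_0^{t\wedge\tau}\Gamma^m_{t-s}*dM_s,\qquad w^m_t:=\int_0^t\Gamma^m_{t-s}*\mathcal B(\nu_s-m,\nu_s-m)\,ds .
$$
Both terms are set to zero for $t<0$. Put $\delta:=(K^{-1}\log N)^{1/2}$, which tends to zero.

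**Lemma 6.1 (Noise estimates).** *With probability tending to one, for all $m\in\mathcal I$, $t\le TL^2$, $y\in\Lambda$ and dyadic $r\in[1,L/2]$,*
$$
[\zeta^m_t](y)\le C\delta,\qquad\operatorname*{avg}_{B_r(y)}[\zeta^m_t]^2\le C(K^{-1}+\delta^2r^{-d}),\qquad|\langle\zeta^m_t,\chi^r_y\rangle|\le C\delta r^{-d/2}.
$$

*Proof.* Let $\Omega_0$ be the event that $\nu_0(B_1(y))\le C$ for all $y$. By Chernoff's bound and $K\gg\log N$, its probability tends to one. We claim that
$$
\mathbb E\big[1_{\Omega_0}\exp\langle\zeta^m_t,\varphi\rangle\big]\le\exp\big(CK^{-1}\|\varphi\|^2_{H^d}\big).\tag{6.4}
$$

A measure with bounded mass in unit balls satisfies $\langle\nu,\psi^2\rangle\le C\|\psi\|_{H^d}^2$. The stochastic integral therefore has quadratic variation at most
$$
CK^{-1}\int_0^\infty\|\nabla\Gamma^m_s*\varphi\|_{H^d}^2\,ds\le CK^{-1}\|\varphi\|^2_{H^d}.
$$
For the initial term, split $\psi=\Gamma_t^m*\varphi$ as $\psi_1+\psi_2$, with $\psi_1=\psi1_{\{|\psi|\le K\}}$. Independence gives
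$$
\mathbb E\exp\langle\nu_0-\varrho_0,\psi_1\rangle\le\exp(K^{-1}\langle\varrho_0,\psi^2\rangle).
$$
Since $|\psi_2|\le\psi^2/K$, the contribution of $\psi_2$ to the exponent is at most $CK^{-1}\|\varphi\|_{H^d}^2$ on $\Omega_0$. This proves (6.4).

Let $\mathcal A$ be a Hilbert–Schmidt operator from $H^{-d}$ to a Hilbert space. As in [HKZ12], take $\varphi=\lambda\mathcal A^*\xi$ in (6.4), with $\xi$ a standard Gaussian and $\lambda^2=cK/\|\mathcal A\|^2$, and integrate over $\xi$. This gives
$$
\mathbb P\big(\Omega_0,\ K\|\mathcal A\zeta^m_t\|^2>C(\|\mathcal A\|_{HS}^2+\theta\|\mathcal A\|^2)\big)\le e^{-\theta}.
$$
We use this with $\theta$ a large multiple of $\log N$ and three operators:

- $h\mapsto\chi^1_yh\in H^{-\ell}$, for which both norms are bounded;
- $h\mapsto(\chi^1_{y'}h)_{y'}\in L^2(B_r(y);H^{-\ell})$, for which $\|\mathcal A\|\le C$ and $\|\mathcal A\|_{HS}^2\le Cr^d$;
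- $h\mapsto\langle h,\chi^r_y\rangle$, for which both norms are at most $Cr^{-d/2}$.

A union bound proves the estimates on any prescribed grid in $(m,t,y)$ of polynomial size in $N$.

The proof of (6.4) also applies to $\zeta^m_t-\zeta^{m'}_{t'}$, with exponent $N^C(|t-t'|+|m-m'|)\|\varphi\|^2_{H^{d+2}}$ on the right. The embedding $H^{-d-2}(\Lambda)\subset H^{-\ell}(\Lambda)$ has squared Hilbert–Schmidt norm at most $CN$. By Kolmogorov's criterion, $(m,t)\mapsto\zeta^m_t\in H^{-\ell}$ has $C^{1/4}$ norm at most $N^C$ with probability tending to one. A sufficiently fine grid completes the proof. ∎

We work on this event from now on. In particular, $\tau>0$ for large $N$.

**Lemma 6.2 (Nonlinear estimates).** *Let $m\in\mathcal I$, $h=\nu-m$, $z=(t,y)$ with $0\le t\le\tau$, and $1\le r\le L/4$. Set*
$$
h_*:=\sup_{D_{32r}(z)}[h],\qquad\Theta:=\sum_{n\ge0}2^{-n}\operatorname*{avg}_{D_{2^nr}(z)}[h]^2 .
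$$
*Then $w^m=w'+w''$, where:*

*(a) $w''$ is a function with oscillation at most $C\Theta$ on $[t-r^2,t]\times B_{3r}(y)$;*

*(b) $\operatorname{avg}_{D_r(z)}[w']^2\le Ch_*^2\Theta$;*

*(c) $|\langle w'_t,\chi^r_y\rangle|+|\langle w'_t,\chi^{2r}_y\rangle|\le C\Theta$;*

*(d) if $r=1$, then $[w'_t](y)\le Ch_*^2$.*

*Proof.* Let $w'$ collect the sources $\mathcal B(\chi^1_{y'}h_s,h_s)$ with $(s,y')\in D_{16r}(z)$, and let $w''$ collect the others.

Consider a source of $w''$ at parabolic distance $R$ from $z$. Its support is at distance at least $cR$ from the region in (a). By (6.1) and (6.2), its contribution there has oscillation at most $Cn_{h_s}(y')\,rR^{-d-3}$. There is no jump at time $s$, because $\Gamma^m_{0}$ vanishes away from the origin. Summing over dyadic values of $R$ gives (a).

For (b), given $\psi$, set $\varphi_s=\int_s^t\Gamma^m_{s'-s}*\psi_{s'}\,ds'$. Young's inequality in time at each frequency gives $\|\nabla^2\varphi\|_{L^2H^\ell}\le C\|\psi\|_{L^2H^\ell}$. By (6.2) and duality,
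$$
\int_0^t\|w'_s\|^2_{H^{-\ell}}\,ds\le C\iint_{D_{16r}(z)}n_h^2\le Cr^{d+2}h_*^2\Theta .
$$

For (c), use (6.2) and the bound $\|\nabla^n\Gamma^m_s*\chi^r\|_\infty\le Cr^{-d-2}$ for $2\le n\le\ell+1$. For (d), use (6.2) and the bound $\|\Gamma^m_s*\varphi\|_{H^{\ell+1}}\le Cs^{-1/2}\|\varphi\|_{H^\ell}$ for $s\le256$. ∎

### 6.2. Iteration over scales

Put $\varepsilon_i=\min(1,2^i\varepsilon)$, and choose $i_*$ with $\eta^4/2<\varepsilon_{i_*}\le\eta^4$. Define
$$
\alpha_i:=\sup_{z\in[0,\tau]\times\Lambda}\ \min_{m\in\mathbb R}\Big(\operatorname*{avg}_{D_{2^i}(z)}[\nu-m]^2\Big)^{1/2},\qquad A_i:=\sum_{n\ge0}2^{-n/2}\alpha_{i+n}^2 .
$$
The definition of $\tau$ gives $\alpha_i\le\eta+C\varepsilon_i$. Hence
$$
A_i\le C(\eta^2+\varepsilon_i^{1/2})\le C\eta^2\qquad\text{for }i\le i_* .\tag{6.5}
$$

Fix $z$ and $i\le i_*$. Let $r=2^i$, and let $m$ be the minimising constant on $D_r(z)$. Then $|m-\varrho(z)|\le C\eta$, so $m\in\mathcal I$ and $h_*\le C\eta$.

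The minimising constants on $D_{2^j}(z)$ and $D_{2^{j+1}}(z)$ differ by at most $C(\alpha_j+\alpha_{j+1})$. Therefore
$$
\Theta\le C\sum_{n\ge0}2^{-n}(\alpha_i+\dots+\alpha_{i+n})^2\le CA_i .
$$
By Lemma 6.2(a), the function $\Gamma^m*\varrho_0+w''$ is thus within $C(\varepsilon_i+A_i)$ of a constant on $[t-r^2,t]\times B_{3r}(y)$. We use this in (6.3), together with Lemmas 6.1 and 6.2, in three ways.

First, averaging over $D_r(z)$, using (6.5) and taking the supremum over $z$ gives
$$
\alpha_i^2\le C\big(K^{-1}+\delta^22^{-id}+\varepsilon_i^2+\eta^2A_i\big).
$$
We have $i_*\le C\log N$ and $\sum_{i\le i_*}A_i\le C\sum_{i\le i_*}\alpha_i^2+CA_{i_*}$. Summing over $i$ and absorbing the last term for small $\eta$, we obtain
$$
\sum_{i\le i_*}A_i\le C(\delta^2+\eta^2).
$$

Second, testing against $\chi^r_y-\chi^{2r}_y$, which has mean zero, gives
$$
|\langle\nu_t,\chi^{r}_y-\chi^{2r}_y\rangle|\le C\big(\varepsilon_i+A_i+\delta2^{-id/2}\big).
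$$

Third, at $r=1$, Lemma 6.2(d) gives
$$
[\nu_t-\langle\nu_t,\chi^1_y\rangle](y)\le C(\varepsilon+\delta+\eta^2).
$$

Combining the last three displays, for all $t\in[0,\tau]$ and $y\in\Lambda$,
$$
\big[\nu_t-\langle\nu_t,\chi_y^{2^{i_*}}\rangle\big](y)\le C(\delta+\eta^2).\tag{6.6}
$$

### 6.3. The macroscopic scale

Put $\theta=\varepsilon_{i_*}$, $\bar t=\varepsilon^2t$ and $\bar y=\varepsilon y$. The constant in (6.6) equals $\langle\mu^N_{\bar t},\chi^\theta_{\bar y}\rangle$, and it remains to compare it with $\rho(\bar t,\bar y)$. Solve
$$
\partial_s\varphi+(1+a\rho)\Delta\varphi=0\ \text{ on }[0,\bar t]\times\mathbb T^d,\qquad\varphi_{\bar t}=\chi^\theta_{\bar y}.
$$
For fixed $\eta$, these functions are bounded in every $C^n$, uniformly in $\bar t$, $\bar y$ and $N$. Schauder estimates and the Gaussian bounds for the fundamental solution [LSU68] give $\|\nabla^2\varphi_s\|_{L^1}\le C\min(\theta^{-d-3},(\bar t-s)^{-1})$. Hence
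$$
\int_0^{\bar t}\|\nabla^2\varphi_s\|_{L^1}\,ds\le C\log(1/\eta).
$$

Let $\mathcal B_\varepsilon$ be the form $\mathcal B$ on $\mathbb T^d$ with $V_\varepsilon$ in place of $V$, and let $h=\mu^N-\rho$. Since $\int\Psi=a\,\mathrm{Id}$ and $h$ has total variation at most two, Taylor expansion gives
$$
\langle\mathcal B_\varepsilon(\mu^N,\mu^N),\varphi\rangle=\frac a2\int\rho^2\Delta\varphi+a\langle h,\rho\Delta\varphi\rangle+\langle\mathcal B_\varepsilon(h,h),\varphi\rangle+O_\eta(\varepsilon).
$$
Before $\tau$, estimate (6.2) bounds the third term by $C\eta^2\|\nabla^2\varphi\|_{L^1}+O_\eta(\varepsilon)$.

Now apply Itô's formula to $\langle h_s,\varphi_s\rangle$. The terms linear in $h$ cancel by the choice of $\varphi$. Both $h_0$ and the martingale part of $\mu^N$ tend to zero in probability in $H^{-\ell}(\mathbb T^d)$, the latter uniformly in time by Doob's inequality. After integrating by parts in time, their contributions are $o(1)$ in probability, uniformly over our family of test functions. We conclude that
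$$
|\langle\mu^N_{\bar t},\chi^\theta_{\bar y}\rangle-\rho(\bar t,\bar y)|\le C\theta+C\eta^2\log(1/\eta)+o(1).
$$

Together with (6.6), this gives
$$
\sup_{0\le t\le\tau}\sup_y\,[\nu_t-\varrho(t,y)](y)\le C\eta^2\log(1/\eta)+o(1).
$$
For small $\eta$, the right side is less than $\eta$ with probability tending to one. By continuity of the paths, $\tau=TL^2$ on that event. Then $|\chi^\varepsilon*\mu^N-\rho|\le C\eta$ on $[0,T]\times\mathbb T^d$, which proves Theorem 4.4. ∎

## Appendix A. A non-concentration lemma

Positive semidefinite fields with controlled divergence can concentrate only near singular matrices. This principle goes back to Serre's compensated integrability [Ser18]. Gennaioli and Rindler [GR26] proved general results of this kind using the heat flow. We need a version that tolerates an $L^1$ error, and we give a self-contained proof, also based on the heat flow.

**Lemma A.1.** *Let $S,\Xi$ be smooth matrix fields on $\mathbb T^d$, with $S$ symmetric and positive semidefinite. Put $\beta=\operatorname{div}(S-\Xi)$, $U=1+\operatorname{tr}S+|\Xi|$ and $\bar U=\int U$, where $|\cdot|$ is the Frobenius norm. For $\gamma\in(0,1]$ and $M>1$,*
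$$
\int_{\{\operatorname{tr}S>M\}}\lambda_{\min}(S)\le2\gamma\bar U+\frac1\gamma\int|\Xi|+\frac{C\bar U}{\log M}\Big(\log\bar U+\frac{1+\|\beta\|_\infty^2}{\gamma^2}\Big).\tag{A.1}
$$

*Proof.* Let $(Y_t)_{t\le1}$ be the stationary diffusion with generator $\Delta$. For a continuous function $h$, write $h^t=e^{(1-t)\Delta}h$. All such functions are evaluated at $Y_t$.

Let $\mathbb Q$ be the law of $Y$ weighted by $U(Y_1)/\bar U$. Under $\mathbb Q$, every ratio $h^t/U^t$ is a continuous martingale. By the Itô and Girsanov formulas, $\log U^t$ has drift $|\nabla\log U^t|^2$.

The martingale $A^t=(S^t-\Xi^t)/U^t$ satisfies $|A^t|\le1$, so $\mathbb E_{\mathbb Q}\int_0^1|\nabla A^t|^2dt\le\frac12$. The constraint reads
$$
A^t\,\nabla\log U^t=-\operatorname{div}A^t+\beta^t/U^t .
$$
Let $\tau$ be the first time at which $\lambda_{\min}(S^t)\le2\gamma U^t$ or $|\Xi|^t\ge\gamma U^t$, with $\tau=\infty$ if there is none. Before $\tau$, we have $|A^tv|\ge\gamma|v|$ for all $v$. Since $U^0\le C\bar U$ and $U^t\geq1$,
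$$
\mathbb E_{\mathbb Q}\log U^{\tau\wedge1}\le\log(C\bar U)+C\gamma^{-2}(1+\|\beta\|_\infty^2).
$$

The left side of (A.1) is at most $\bar U\,\mathbb E_{\mathbb Q}[\lambda_{\min}(S^1/U^1)1_{\{U^1>M\}}]$, and the integrand lies in $[0,1]$. There are three cases.

- The event $\{\tau=\infty\}$ contributes at most the last term of (A.1), by Markov's inequality.
- The event that the first condition holds at $\tau$ contributes at most $2\gamma\bar U$. Indeed, $\lambda_{\min}$ is concave, so $\lambda_{\min}(S^t/U^t)$ is a supermartingale.
- The event that the second condition holds at $\tau$ has $\mathbb Q$-probability at most $(\gamma\bar U)^{-1}\int|\Xi|$, by Doob's inequality.

Adding these bounds proves (A.1). ∎
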